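\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tm}{\mathcal T}
\newcommand{\geo}{\partial_\infty}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Square root shadowing of geodesics in nonpositively curved graph manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be an admissible group in the sense of Croke and Kleiner, such as the fundamental group of a nonpositively curved graph manifold. Suppose $G$ acts geometrically on Hadamard spaces $X$ and $X'$, and let $\Phi:X\to X'$ be an equivariant quasi-isometry. Croke and Kleiner proved that if the actions have equivalent geometric data, then $\Phi$ carries rays to rays with an error $o(t)$ at time $t$. We prove that the error is $O(\sqrt t)$. For every $X$ there is an $X'$ for which this order is attained, and if $X$ covers a smooth graph manifold then so does $X'$. We also answer their question about complete geodesics: the analogous statement holds for all geodesics in graph manifolds, and fails for general admissible actions.
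\end{abstract}

\section{Introduction}

When a hyperbolic group acts geometrically on two Hadamard spaces, the Morse lemma shows that an equivariant quasi-isometry sends each geodesic to within a bounded distance of a geodesic. For groups containing $\Z^2$ this breaks down in several ways. The quasi-isometry need not extend to the ideal boundaries \cite{BR}, the image of a single ray may accumulate on a complicated set \cite{St}, and the two boundaries need not be homeomorphic \cite{CK00}.

Croke and Kleiner \cite{CK} analyzed these phenomena for \emph{admissible groups}, a class modeled on graph manifold groups. They attached \emph{geometric data} to each action and showed that the data, up to scale, classify the boundary action. They also showed that two actions have the same data up to scale exactly when rays are sent to rays with a uniform error $o(t)$. Their proof gives an explicit rate only along geodesics that cross logarithmically many edge spaces \cite[Proposition 5.7]{CK}. They found singular examples in which the error is unbounded, suspected that smooth examples exist, and asked whether their estimate has an analog for complete geodesics. Later work has treated actions with different data \cite{GM}, shown that the theorem fails for edge groups of higher rank \cite{Gr}, and used their methods to construct quasi-geodesics \cite{NY}. To our knowledge the estimate $o(t)$ has not been improved.

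We determine the optimal rate, and we state the result first for manifolds. As in \cite{CK}, a \emph{graph manifold} is closed and $3$-dimensional, carries a smooth metric of nonpositive curvature, and has Seifert components with orientable fibers. The universal cover of a component $M_i$ splits as $\tilde N_i\times\R$. The geometric data record how far each element of $\pi_1(M_i)$ translates each of the two factors.

\begin{theorem}\label{mfld}
Let $f:M\to M'$ be a homotopy equivalence of graph manifolds which preserves the geometric data up to scale, and let $\tilde f$ be a lift to the universal covers. There is a constant $C$ with the following properties.

1. For every ray $\gamma$ there is a ray $\gamma'$ with $d(\tilde f\gamma(t),\gamma')\le C\sqrt{1+t}$ for all $t\geq0$.

2. For every complete geodesic $\gamma$ there are a complete geodesic $\gamma'$ and a constant $C_\gamma$ with $d(\tilde f\gamma(t),\gamma')\le C_\gamma+C\sqrt{|t|}$ for all $t\in\R$.

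\noindent
For every $M$ there are $M'$ and $f$ as above for which $\sqrt t$ cannot be replaced by any $o(\sqrt t)$, even along one ray.
\end{theorem}

Here is an outline of the proof. Following \cite{CK}, we compare a geodesic with a geodesic in a \emph{template}, which is a chain of Euclidean planes (walls) joined by strips. Lengths in the two spaces differ by a bounded amount for each wall crossed. Two geodesics of length $t$ which stay $D$ apart cross $O(t/D)$ walls, so a comparison of lengths leads only to $D^2\lesssim t\cdot t/D$, that is, to the exponent $2/3$.

We therefore compare directions. Each time the two geodesics enter or leave a wall we define a number $Q$ measuring how fast they diverge. For two geodesics of one Hadamard space such a quantity is nondecreasing. In our situation it drops by at most $O(1/D)$ per wall, hence by $O(t/D^2)$ in total. When $D\gg\sqrt t$ it follows that the geodesics, once diverging, never come together again. This is absurd if they have the same endpoints. The loss $1/D$ per wall really occurs when flat collars are inserted between the Seifert components, and this gives the examples.

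The argument applies to all admissible actions, which are defined in section \ref{adm}.

\begin{theorem}\label{main}
Let $G$ act admissibly on $X$ and $X'$, and let $\Phi:X\to X'$ be an equivariant quasi-isometry. The following are equivalent.

1. The two actions have equivalent geometric data.

2. The actions on $\geo X$ and $\geo X'$ are equivariantly homeomorphic.

3. For every ray $\gamma$ in $X$, $\Phi\gamma(t)$ converges in $X'\cup\geo X'$ as $t\to\infty$.

4. There is a constant $C$ such that for all $x,y\in X$ and $z\in[x,y]$,
$$d(\Phi z,[\Phi x,\Phi y])\le C\sqrt{1+\min\{d(x,z),d(z,y)\}}.$$

5. There is a constant $C$ such that for every ray $\gamma$ in $X$ there is a ray $\gamma'$ starting at $\Phi\gamma(0)$ for which $d(\Phi\gamma(t),\gamma')$ and $d(\gamma'(t),\Phi\gamma)$ are at most $C\sqrt{1+t}$ for all $t\geq0$.
\end{theorem}

The equivalence of 1 and 2 is due to Croke and Kleiner \cite[Theorem 1.3]{CK}; the main new implication is $1\Rightarrow4$. Condition 3 shows that there is a gap. Either all rays are shadowed with error $O(\sqrt t)$, or some ray $\gamma$ has $\limsup d(\Phi\gamma(t),\gamma')/t>0$ for every ray $\gamma'$.

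\begin{theorem}\label{sharp}
For every admissible action of $G$ on $X$ there are an admissible action on a space $X'$ with the same geometric data and a ray $\gamma$ in $X$ such that
$$\limsup_{t\to\infty}\frac{d(\Phi\gamma(t),\gamma')}{\sqrt t}\ge1$$
for every equivariant quasi-isometry $\Phi:X\to X'$ and every ray $\gamma'$ in $X'$. If $X$ is the universal cover of a graph manifold, then $X'$ may be chosen to be one too.
\end{theorem}

\begin{theorem}\label{lines}
Assume the conditions of Theorem \ref{main} hold.

1. Let $\gamma$ be a complete geodesic in $X$ which either bounds no flat half-plane or lies in a tubular neighborhood of a vertex space. Then there are a complete geodesic $\gamma'$ and a constant $C_\gamma$ with $d(\Phi\gamma(t),\gamma')\le C_\gamma+C\sqrt{|t|}$, where $C$ is the constant in condition 5.

2. If $X$ is the universal cover of a graph manifold, then 1 applies to every complete geodesic.

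3. There are $X$ and $X'$ with the same geometric data, and a complete geodesic $\gamma$ in $X$, such that no complete geodesic $\gamma'$ satisfies $d(\Phi\gamma(t),\gamma')=o(|t|)$.
\end{theorem}

Theorem \ref{mfld} is a special case of these three theorems.

\medskip\noindent
{\bf Open questions.} We do not know which pairs of actions have bounded error, or which rates between $1$ and $\sqrt t$ are optimal for some pair. The question in \cite{CK} about the non-equivariant homeomorphism type of $\geo X$ is not addressed here.

\section{Preliminaries}

\subsection{Hadamard spaces}

Our reference is \cite{BH}. A Hadamard space is a complete CAT(0) space. Gluing two of them along a closed convex subset gives another, in which both are convex. Geodesics have unit speed unless we say otherwise, and $d_H$ is Hausdorff distance. The letter $C$ denotes a constant which may change from line to line.

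Let $E$ be a flat plane in a Hadamard space, with origin $o$. For a vector $V$ of $E$ put
$$B_V(z)=\lim_{\tau\to\infty}\frac{d(z,o+\tau V)^2-\tau^2|V|^2}{2\tau}.$$
This is $|V|$ times the Busemann function of the ideal point determined by $V$. It is convex and $|V|$-Lipschitz in $z$, and equals $-\ip V{z-o}$ on $E$. By the CAT(0) inequality, $p\mapsto d(z,p)^2-|p-o|^2$ is convex on $E$. Hence $B_V(z)$ is convex and positively homogeneous in $V$, and so it is subadditive in $V$.

Given a geodesic $\sigma$, let $\theta(V,s)$ be the angle at $\sigma(s)$ between the forward direction of $\sigma$ and the ray asymptotic to $V$. Put $J(0,s)=0$ and
$$J(V,s)=|V|\cos\theta(V,s)=-\frac{d^+}{ds}B_V(\sigma(s)).$$
The second equality is the first variation formula.

\begin{lemma}\label{flat}
1. $J(V,s)$ is nonincreasing in $s$ and $1$-Lipschitz in $V$.

\noindent
Now let $s_1\le s_2$, and suppose $\sigma(s_k)$ is within $R>0$ of $p_k\in E$ for $k=1,2$. Put $w=p_2-p_1$ and $\rho=|w|$. Then, with a universal constant $C$:

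2. If $V,w\ne0$, then $\theta(V,s_1)-CR/\rho\le\angle(V,w)\le\theta(V,s_2)+CR/\rho$.

3. $J(V-w,s_2)\le J(V,s_1)-\rho+CR^2/(R+\rho)$ for all $V$.
\end{lemma}

\begin{proof}
Monotonicity follows from the convexity of $B_V$. Angles at a point are bounded by Tits angles, so
\begin{equation}\label{lip}
|\theta(V,s)-\theta(V',s)|\le\angle(V,V').
\end{equation}
Thus the points with polar coordinates $(|V|,\theta(V,s))$ and $(|V'|,\theta(V',s))$ are at most $|V-V'|$ apart, which proves 1.

If $\rho\le20R$, then 2 is trivial and 3 follows from 1. So let $\rho>20R$ and put $\epsilon=CR/\rho$. The ray from $\sigma(s_1)$ asymptotic to $w$ passes within $2R$ of $\sigma(s_2)$, so $\theta(w,s_1)\le\epsilon$ by comparison. With (\ref{lip}) this gives the first inequality in 2. In the same way, the backward direction of $\sigma$ at $s_2$ makes an angle at most $\angle(V,-w)+\epsilon$ with the ray asymptotic to $V$. This gives the second inequality.

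For 3, let $y_1,y_2$ trisect $[\sigma(s_1),\sigma(s_2)]$, in this order, and put $\ell=d(y_1,y_2)\ge\rho/4$. Convexity in $z$, subadditivity in $V$, and the Lipschitz bound give in turn
\begin{align*}
\ell\,[J(V-w,s_2)-J(V,s_1)]&\le B_{V-w}(y_1)-B_{V-w}(y_2)-B_V(y_1)+B_V(y_2)\\
&\le B_{-w}(y_1)+B_w(y_2)\\
&\le\rho\,[d(p_1,y_1)+d(y_2,p_2)-\rho].
\end{align*}
By comparison, $\angle_{y_1}(p_1,y_2)\ge\pi-\epsilon$ and $\angle_{y_2}(p_1,p_2)\ge\pi-2\epsilon$. Applying the inequality $d(x,y)\ge d(x,z)-d(z,y)\cos\angle_z(x,y)$ twice, we get
$$\rho\ge d(p_1,y_1)+\ell+d(y_2,p_2)-3\rho\epsilon^2.$$
Substituting this above and dividing by $\ell$ proves 3.
\end{proof}

The next lemma is a dyadic summation like the one in \cite[Proposition 5.7]{CK}.

\begin{lemma}\label{dyadic}
Let $\Psi:Y\to X$ be a quasi-isometric embedding of Hadamard spaces, with $X$ locally compact. Suppose that $\Psi([x,y])$ lies within $C\sqrt{1+d(x,y)}$ of $[\Psi x,\Psi y]$ for all $x,y$. Then $\Psi$ satisfies conditions 4 and 5 of Theorem \ref{main}, with a constant depending only on $C$ and the quasi-isometry constants.
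\end{lemma}

\begin{proof}
Let $z\in[x,y]$ and $r=1+d(x,z)$. Put $y_0=z$, and for $k\ge1$ let $y_k\in[x,y]$ be at distance $\min\{2^kr,d(x,y)\}$ from $x$, stopping when $y_k=y$. Let $z_0=\Psi z$, and let $z_{k+1}$ be the projection of $z_k$ to $[\Psi x,\Psi y_{k+1}]$. Then $d(\Psi x,z_k)\le Cr$. The distance to $[\Psi x,\Psi y_{k+1}]$ is a convex function which vanishes at $\Psi x$ and is at most $C\sqrt{2^kr}$ at $\Psi y_k$. Hence $d(z_k,z_{k+1})\le C2^{-k}\sqrt{2^kr}$. Summing over $k$, and then exchanging $x$ and $y$, gives condition 4.

For a ray $\gamma$, let $\gamma'$ be a subsequential limit of the segments $[\Psi\gamma(0),\Psi\gamma(n)]$. Condition 4 gives $d(\Psi\gamma(t),\gamma')\le C\sqrt{1+t}$. The projections of the points $\Psi\gamma(n)$ to $\gamma'$ form a sequence with bounded gaps, whose $n$-th term is at least $n/C-C$ from $\gamma'(0)$. So $\gamma'(t)$ is boundedly close to the $n$-th term for some $n\le C(1+t)$. This gives the other estimate in condition 5.
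\end{proof}

\subsection{Admissible actions}\label{adm}

This subsection recalls material from \cite{CK}, whose results we number as in the arXiv version. Let $G$ be the fundamental group of a finite graph of groups with at least one edge, and let $T$ be its Bass--Serre tree. The group $G$ is \emph{admissible} if the following hold.
\begin{itemize}
\item Each vertex stabilizer $G_v$ has infinite cyclic center $\langle\zeta_v\rangle$, and $H_v=G_v/\langle\zeta_v\rangle$ is nonelementary hyperbolic.
\item Each edge stabilizer $G_e$ is isomorphic to $\Z^2$, and distinct edges at a vertex have incommensurable stabilizers.
\item If $e$ joins $u$ to $v$, then $\langle\zeta_u,\zeta_v\rangle$ has finite index in $G_e$.
\end{itemize}
An \emph{admissible action} is a discrete cocompact isometric action of such a group on a locally compact Hadamard space $X$.

The minimal set of $\zeta_v$ splits as $Y_v=\bar Y_v\times\R$, and $H_v$ acts geometrically on $\bar Y_v$. We call $Y_v$ a \emph{vertex space} and its $\R$-lines \emph{fibers}. For $g\in G_v$, let $MLS_v(g)$ be the translation length on $\bar Y_v$ and let $\tau_v(g)$ be the signed translation on $\R$, with $\tau_v(\zeta_v)>0$. These functions are the \emph{geometric data}. Two actions have \emph{equivalent} data if $MLS'_v=\lambda(v)MLS_v$ and $\tau'_v=\mu(v)\tau_v$ for positive functions $\lambda,\mu$.

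Choose, equivariantly, a $G_e$-invariant flat plane $F_e$ for each edge $e$. It lies in the vertex spaces of both endpoints, and their fibers are transverse in it. The family $\{F_e\}$ is locally finite, and its union is coarsely dense in $X$. We use the following facts.

\medskip\noindent
{\bf (A)} \cite[Lemma 3.17]{CK} If $e_0,\dots,e_n$ is a geodesic edge path in $T$, then any geodesic from $F_{e_0}$ to $F_{e_n}$ passes within a uniform distance of $F_{e_0},\dots,F_{e_n}$, in this order.

\medskip\noindent
{\bf (B)} \cite[Lemmas 6.2, 6.4]{CK} Suppose the data are equivalent. Then either $\lambda=\mu$ is constant (the \emph{homothetic case}), or for each edge $e=uv$ the two fiber directions in $F_e$ are orthogonal, $\lambda(u)=\mu(v)$ and $\mu(u)=\lambda(v)$ (the \emph{orthogonal case}). On $Y_v$, the map $\Phi$ is uniformly close to a product map to $Y'_v$. After the two factors are scaled by $\lambda(v)$ and $\mu(v)$, this map sends geodesics to within a bounded distance of geodesics.

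\medskip\noindent
{\bf (C)} \cite[Corollaries 5.28, 5.29, Proposition 7.3]{CK} One component of the Tits boundary is $U=\bigcup_v\geo Y_v$. It is obtained by gluing the spaces $\geo Y_v$, which are suspensions of discrete sets, along the circles $\geo F_e$. The other components are points or intervals of length less than $\pi$, indexed by $\geo T$. Equivariant boundary homeomorphisms respect the sets $\geo Y_v$ and this indexing.

\section{Templates}\label{templates}

A \emph{template} $\Tm$ consists of Euclidean planes $W_0,W_1,\dots$, called \emph{walls}, and Euclidean strips $S_0,S_1,\dots$. The two boundary lines of $S_i$ are glued isometrically to lines in $W_i$ and $W_{i+1}$, called \emph{singular lines}. In an interior wall $W_i$ the two singular lines cross at a point $o_i$, the \emph{corner}. A template is a Hadamard space.

We use the notion of a \emph{$K$-template} $\phi:\Tm\to X$ for a geodesic edge path $e_0,e_1,\dots$ from \cite[Definition 4.4]{CK}, normalized to be isometric on walls and with narrower strips allowed. The properties we need are these.
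\begin{itemize}
\item[(T1)] The widths of strips and the angles between singular lines are at least $1/K$.
\item[(T2)] $\phi$ maps $W_i$ isometrically onto $F_{e_i}$.
\item[(T3)] Let $x,y\in W_i\cup S_i\cup W_{i+1}$. Then $|d(\phi x,\phi y)-d(x,y)|\le K$. If $[x,y]$ and $[\phi x,\phi y]$ are parametrized by $[0,1]$ with constant speed, then $\phi$ maps the first to within $K$ of the second at each time.
\item[(T4)] $\phi$ is a quasi-isometric embedding, with constants depending only on $K$ and $X$ \cite[Proposition 4.6]{CK}.
\end{itemize}
Every geodesic edge path has a \emph{standard} $K$-template, where $K$ depends only on $X$ \cite[Lemma 4.5]{CK}. Its walls are the flats $F_{e_i}$. Its strip $S_i$ is the union of the fibers of $Y_{v_i}$, $v_i=e_i\cap e_{i+1}$, through a shortest segment from $F_{e_i}$ to $F_{e_{i+1}}$, widened to width $1$ if necessary. Changing the widths and sliding the gluings by bounded amounts only changes $K$ \cite[\S4.2]{CK}.

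Let $x\in W_0$ and $y\in W_n$ with $n\geq1$. List the walls and strips in order as \emph{pieces} $P_0=W_0,P_1=S_0,\dots,P_{2n}=W_n$, and put $L_j=P_{j-1}\cap P_j$. The geodesic $[x,y]$ is the shortest broken line with vertices
$$a_0=x,\qquad a_j\in L_j\quad(1\le j\le2n),\qquad a_{2n+1}=y.$$
Put $w_j=a_{j+1}-a_j$, a vector in the plane of $P_j$. The length $\sum|w_j|$ is a convex function of the vertices. Taking its subdifferential, we see that the broken line is a geodesic if and only if there are vectors $u_j$ in the planes of the $P_j$ with
\begin{equation}\label{euler}
|u_j|\le1,\qquad\ip{u_j}{w_j}=|w_j|,\qquad\ip{u_{j-1}}V=\ip{u_j}V\ \text{ for }V\parallel L_j.
\end{equation}
If $w_j\ne0$, then $u_j=w_j/|w_j|$.

\section{Shadowing}

The following theorem is a sharp form of the estimates in \cite[Theorem 5.1]{CK}.

\begin{theorem}\label{shadow}
There is a constant $C=C(K,X)$ such that, for every $K$-template $\phi:\Tm\to X$ and all points $x,y$ lying in walls,
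$$d_H\big(\phi([x,y]),[\phi x,\phi y]\big)\le C\sqrt{1+d(x,y)}.$$
\end{theorem}

Throughout this section, constants depend only on $K$ and $X$. By (T2) we may assume that $x\in W_0$ and $y\in W_n$ with $n\ge1$. We keep the notation of (\ref{euler}) and put $t=1+d(x,y)$.

\subsection{Crossing points}

Let $\sigma$ be the geodesic from $\phi x$ to $\phi y$. By (A), $\sigma$ passes close to the flats $\phi(W_i)$ in order. By (T3) and convexity, between two consecutive flats it passes close to the images of the two boundary lines of $S_i$, again in order. So there are times $s_0\le\dots\le s_{2n+1}$ and points
$$b_0=x,\qquad b_j\in L_j\quad(1\le j\le 2n),\qquad b_{2n+1}=y$$
with $d(\sigma(s_j),\phi b_j)\le C$. Put
$$w'_j=b_{j+1}-b_j,\qquad\rho_j=|w_j|,\qquad\rho_j'=|w_j'|,\qquad V_j=a_j-b_j.$$
Then $V_0=V_{2n+1}=0$, the other $V_j$ are parallel to $L_j$, and in the plane of $P_j$
$$V_{j+1}=V_j+w_j-w'_j.$$

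By (T1) we have $n\le Kt$, and by (T3) we have $\rho'_j\le s_{j+1}-s_j+C$. If $P_j$ is an interior wall, then $a_j,a_{j+1}$ are within $C\rho_j$ of the corner and $b_j,b_{j+1}$ are within $C\rho'_j$ of it. In an end wall one of $V_j,V_{j+1}$ vanishes. Therefore
\begin{equation}\label{wall}
|V_j|+|V_{j+1}|\le C(\rho_j+\rho'_j)\quad\text{whenever $P_j$ is a wall.}
\end{equation}
Since every $L_j$ lies in a wall, we conclude that
\begin{equation}\label{total}
\sum_j\,(1+\rho_j+\rho'_j+|V_j|)\le Ct.
\end{equation}

We enlarge $X$ so that Lemma \ref{flat} applies to every piece. First attach two half-lines to make $\sigma$ complete. Next, the images of the boundary lines of $S_i$ are parallel by (T3), so they bound a possibly degenerate flat strip in $X$. Glue a Euclidean plane to $X$ along this strip. By (T3), the width of this strip and the offset between its sides differ boundedly from those of $S_i$. So we may identify the new plane with the plane of $S_i$, by an isometry which is boundedly close to $\phi$ on $\partial S_i$.

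Lemma \ref{flat} now applies in the plane of each $P_j$, with $p_1=b_j$, $p_2=b_{j+1}$ and $R$ bounded. A vector parallel to $L_j$ determines the same ideal point in the planes of $P_{j-1}$ and $P_j$. Thus the numbers
$$A_j=\ip{u_j}{V_j}=\ip{u_{j-1}}{V_j},\qquad J_j=J(V_j,s_j),$$
$$Q_j=A_j-J_j,\qquad\delta_j=\sqrt{|V_j|^2-A_j^2}$$
are well defined; all four are $0$ when $V_j=0$. One may think of $\delta_j$ as the distance between the two geodesics, and of $Q_j$ as the derivative of half its square.

\subsection{Crossing one piece}

In this subsection $j$ is fixed, and we omit it from $u,w,w',\rho,\rho'$. By (\ref{euler}),
\begin{equation}\label{Astep}
A_{j+1}-A_j=\rho-\ip u{w'}\ge\rho-\rho'.
\end{equation}
By parts 1 and 3 of Lemma \ref{flat}, there is a constant $C_0$ such that
\begin{equation}\label{Jstep}
J_{j+1}\le J(V_j-w',s_{j+1})+\rho\le J_j+\rho-\rho'+\frac{C_0}{1+\rho'}.
\end{equation}
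In particular $Q_{j+1}\ge Q_j-C_0$. Put $q=1+C_0$.

\begin{lemma}\label{Qwall}
$Q_{j+1}\ge Q_j-C/(1+\rho+\rho')$.
\end{lemma}

\begin{proof}
Put $g=\rho'-\ip u{w'}\ge0$. By (\ref{Astep}) and (\ref{Jstep}),
$$Q_{j+1}-Q_j\ge g-\frac{C_0}{1+\rho'}.$$
This suffices unless $\rho>\max\{1,2\rho'\}$ and $g\rho'\le C_0$. In that case $w=\rho u$ with $|u|=1$, and the component of $w'$ orthogonal to $u$ has squared length $g(2\rho'-g)\le2C_0$. Since $\rho-\ip u{w'}\ge\rho/2$, part 1 of Lemma \ref{flat} gives
$$J_{j+1}-J_j\le|w-w'|\le\rho-\ip u{w'}+2C_0/\rho.$$
Hence $Q_{j+1}-Q_j\ge-2C_0/\rho$.
\end{proof}

A strip may be crossed in bounded time, so strips need a separate estimate.

\begin{lemma}\label{Qstrip}
There is a constant $C_1$ such that, if $P_j$ is a strip, $-q\le Q_{j+1}<0$ and $\delta_{j+1}>C_1$, then $Q_{j+1}\ge Q_j-C_1q/\delta_{j+1}$.
\end{lemma}

\begin{proof}
Write $V_{j+1}=v_+\nu$ and $V_j=v\nu$, where $|\nu|=1$ and $v_+>0$. Let $\alpha=\angle(w,\nu)$ and $\chi=\angle(w',\nu)$, so that $\delta_{j+1}=v_+\sin\alpha$. The hypothesis $Q_{j+1}<0$ says that $\theta(\nu,s_{j+1})<\alpha$. By part 2 of Lemma \ref{flat}, $\chi\le\alpha+C_1/\rho'$. The vectors $w$ and $w'$ have the same component across the strip, and $w-w'=(v_+-v)\nu$. Hence
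$$(v_+-v)\sin\alpha=\rho'\sin(\chi-\alpha)\le C_1,$$
that is, $v/v_+\ge1-C_1/\delta_{j+1}>0$. Since $J(\nu,\cdot)$ is nonincreasing,
$$Q_j=v\,[\cos\alpha-J(\nu,s_j)]\le\frac v{v_+}Q_{j+1}\le\Big(1-\frac{C_1}{\delta_{j+1}}\Big)Q_{j+1}.$$
The lemma follows because $Q_{j+1}\ge-q$.
\end{proof}

Next we show that a lower bound on $Q$ keeps the geodesics apart. When $Q_j\ge-q$, the interval $I_j=[J_j-q,A_j]$ is nonempty. Let $\kappa_j$ be its point nearest to $0$, and put
$$M_j=|V_j|^2-\kappa_j^2.$$
We have $|\kappa_j|\le|A_j|\le|V_j|$, and if $Q_j<0$ then $I_j$ has length less than $q$. Therefore
\begin{equation}\label{Mdelta}
\delta_j^2\le M_j\le|V_j|^2,\qquad\text{and}\qquad M_j\le\delta_j^2+2q|V_j|\ \text{ if }Q_j<0.
\end{equation}

\begin{lemma}\label{Mstep}
If $Q_j,Q_{j+1}\ge-q$, then $M_{j+1}\ge M_j-C(\rho'+|V_j|+|V_{j+1}|)$.
\end{lemma}

\begin{proof}
Put $r=\rho-\rho'$. We have $\ip{V_j}w=\rho A_j\ge\rho\kappa_j$. By part 2 of Lemma \ref{flat},
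$$\ip{V_j}{w'}\le\rho'J_j+C|V_j|\le\rho'(\kappa_j+q)+C|V_j|.$$
Expanding $|V_j+w-w'|^2$ and using $|w-w'|\ge|r|$, we get
$$|V_{j+1}|^2\ge M_j+(\kappa_j+r)^2-2q\rho'-C|V_j|.$$
By (\ref{Astep}) and (\ref{Jstep}), $\kappa_j+r$ lies within $C_0$ of $I_{j+1}$. So $|\kappa_{j+1}|\le|\kappa_j+r|+C_0$, which gives $(\kappa_j+r)^2\ge\kappa_{j+1}^2-2C_0|V_{j+1}|$.
\end{proof}

\subsection{The proof of Theorem \ref{shadow}}

Put $D=\Lambda\sqrt t$, where $\Lambda$ is a large constant to be chosen. The other constants below do not depend on $\Lambda$.

\medskip
{\em Step 1: $\delta_j\le2D$ for all $j$.} Suppose $\delta_k>2D$. Exchanging $x$ and $y$ replaces $A_k$ by $-A_k$. It replaces $J_k$ by the left derivative of $B_{V_k}\circ\sigma$ at $s_k$, which is at most $-J_k$ by convexity. So after exchanging $x$ and $y$ if necessary, we may assume $Q_k\ge0$. We show by induction that
\begin{equation}\label{ind}
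Q_j\ge-1\quad\text{and}\quad M_j\ge2D^2\qquad\text{for all }j\ge k.
\end{equation}
This is a contradiction, because $V_{2n+1}=0$.

The case $j=k$ follows from (\ref{Mdelta}). Assume (\ref{ind}) for the indices $k,\dots,j$. Then $Q_{j+1}\ge-1-C_0=-q$. Summing Lemma \ref{Mstep} and using (\ref{total}), we obtain
$$M_{j+1}\ge4D^2-Ct\ge2D^2$$
for large $\Lambda$. In particular $|V_i|\ge D$ for $k\le i\le j+1$. By (\ref{wall}), each wall $P_i$ with $k\le i\le j$ has $\rho_i+\rho'_i\ge D/C$. Walls and strips alternate, so (\ref{total}) gives
$$j+1-k\le1+Ct/D.$$

We claim that $\min\{Q_{i+1},0\}\ge\min\{Q_i,0\}-C/D$ for $k\le i\le j$. If $P_i$ is a wall, this follows from Lemma \ref{Qwall}. If $P_i$ is a strip, we may assume $Q_{i+1}<0$. Then (\ref{Mdelta}) and (\ref{total}) give $\delta_{i+1}^2\ge2D^2-Ct\ge D^2$, and Lemma \ref{Qstrip} applies. Summing the claim over $i$,
$$Q_{j+1}\ge-\frac CD\Big(1+\frac{Ct}D\Big)\ge-\frac C\Lambda-\frac C{\Lambda^2}\ge-1$$
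for large $\Lambda$. This completes the induction.

\medskip
{\em Step 2: Conclusion.} Let $P_j$ be an interior wall. By (T1), and since $|u_j|\le1$, the component of $u_j$ along at least one of $L_j,L_{j+1}$ has absolute value at most $\cos(1/2K)$. On that line $|V|\le\delta/\sin(1/2K)\le C\sqrt t$.

So in every wall $W_i$ we can pick a vertex $a_{j(i)}$ with $d(\phi a_{j(i)},\sigma(s_{j(i)}))\le C\sqrt t$, taking $x$ and $y$ in the end walls. By (T3), $\phi([a_{j(i)},a_{j(i+1)}])$ is within Hausdorff distance $K$ of the geodesic joining its endpoints. By convexity, that geodesic is within Hausdorff distance $C\sqrt t$ of $\sigma([s_{j(i)},s_{j(i+1)}])$. \qed

\section{Geometric data and equivariant quasi-isometries}

In this section we prove Theorem \ref{main}. Conditions 1 and 2 are equivalent by \cite[Theorem 1.3]{CK}. Lemma \ref{dyadic} gives $4\Rightarrow5$, and $5\Rightarrow3$ is clear.

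\subsection{Equivalent data give the square root estimate}

Assume condition 1, and let $\phi:\Tm\to X$ be a standard template. Define a new metric on $S_i$ and its two adjacent walls by multiplying lengths along $\partial S_i$ by $\mu(v_i)$ and lengths perpendicular to it by $\lambda(v_i)$. By (B), the two prescriptions on an interior wall agree. Call the resulting template $\Tm'$.

Then $\Phi\phi:\Tm'\to X'$ is boundedly close to a $K'$-template, with $K'$ independent of the edge path. This is shown in \cite{CK} just before Theorem 6.5. The normalization (T2) can be arranged because $\Phi|F_e$ is boundedly close to a $G_e$-equivariant affine map onto $F'_e$, and that map is an isometry for the new metric.

\begin{lemma}\label{affine}
A geodesic of $\Tm$ with endpoints in walls is, up to parametrization, a geodesic of $\Tm'$.
\end{lemma}

\begin{proof}
This is clear in the homothetic case. In the orthogonal case we check (\ref{euler}). Where two nonzero segments meet on a singular line, the condition is that their angles with the line have equal cotangents. Both cotangents are multiplied by the same number $\mu(v)/\lambda(v)$. A zero segment in an end wall imposes no condition. At a zero segment in an interior wall, the condition is $\cos^2\alpha_-+\cos^2\alpha_+\le1$, where $\alpha_\pm$ are the angles at which the adjacent strips are crossed. This is equivalent to $|\cot\alpha_-\cot\alpha_+|\le1$, and by (B) the two cotangents are multiplied by reciprocal numbers.
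\end{proof}

Now let $x,y\in X$. After moving them a bounded distance, we may assume that $x=\phi\bar x$ and $y=\phi\bar y$ for points $\bar x,\bar y$ in walls of a standard template. Put $t=1+d(x,y)$. By (T4), the distance from $\bar x$ to $\bar y$ is at most $Ct$ in both $\Tm$ and $\Tm'$. Theorem \ref{shadow}, applied to both templates, and Lemma \ref{affine} give
$$d_H\big([x,y],\phi([\bar x,\bar y])\big)\le C\sqrt t,\qquad d_H\big([\Phi x,\Phi y],\Phi\phi([\bar x,\bar y])\big)\le C\sqrt t.$$
Hence $d_H(\Phi([x,y]),[\Phi x,\Phi y])\le C\sqrt t$, and Lemma \ref{dyadic} yields condition 4.

\subsection{Recovering the data}

It remains to prove $3\Rightarrow1$. The argument takes place in one vertex space, and is in the spirit of \cite{BR} and of the product example in the introduction of \cite{CK}.

Fix $v$, and drop it from the notation. Put $\mu=\tau'(\zeta)/\tau(\zeta)$. Then $\psi=\tau'-\mu\tau$ descends to a homomorphism $H\to\R$. For $p\in\R$ and $g\in H$ of infinite order, define
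$$f_p(g)=\frac{\psi(g)+\mu p\,MLS(g)}{MLS'(g)}.$$

Suppose $g,h\in H$ have infinite order and no common fixed point in $\geo H$. Let $g_m$ be $g$ for odd $m$ and $h$ for even $m$. Put $k_m=g_1^{n_1}\cdots g_m^{n_m}$, where the $n_m$ are large and $n_1+\dots+n_{m-1}=o(n_m)$. By \cite[Lemma 2.10]{CK}, the images of a base point of $\bar Y$ under the $k_m$ lie within a bounded distance of a ray. Let $\gamma$ be a ray in $\bar Y\times\R$ lying over it, with slope $p$.

The ray $\gamma$ passes boundedly close to orbit points $\tilde k_mx_0$, where $\tilde k_m\in G_v$ lifts $k_m$ and $\tau(\tilde k_m)=p\,n_mMLS(g_m)+o(n_m)$. The corresponding orbit points in $\bar Y'\times\R$ have horizontal displacement $n_mMLS'(g_m)+o(n_m)$ and height
$$\tau'(\tilde k_m)=n_m\big(\psi(g_m)+\mu p\,MLS(g_m)\big)+o(n_m).$$
By condition 3 the ratio of height to horizontal displacement converges. Hence $f_p(g)=f_p(h)$.

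Any two elements of infinite order have fixed points disjoint from those of some third element, so $f_p$ is constant. Since $f_0(g^{-1})=-f_0(g)$, we get $\psi=0$. Taking $p=1$ then shows that $MLS/MLS'$ is constant. On elements of finite order, $\psi$, $MLS$ and $MLS'$ all vanish. This proves Theorem \ref{main}. \qed

\section{Complete geodesics}

We prove parts 1 and 2 of Theorem \ref{lines}; part 3 is proved in section \ref{noshadow}. Let $d_T$ denote the Tits path metric. We use two standard facts \cite[II.9.21]{BH}. Ideal points with $d_T>\pi$ are joined by a geodesic. The ends of a complete geodesic have $d_T\ge\pi$, with equality if and only if the geodesic bounds a flat half-plane.

Call the two ends of the fibers of $Y_v$ the \emph{poles} of $v$. By (C), $U$ is a metric graph whose branch points are the poles, and every edge issuing from a pole of $v$ lies in $\geo Y_v$. An edge of $U$ either has length $\pi$ and joins the two poles of one vertex, or lies in a circle $\geo F_e$ and joins poles of the two endpoints of $e$.

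\begin{lemma}\label{tits}
If the data are equivalent, then the boundary homeomorphism $\geo\Phi$ preserves the relation $d_T>\pi$.
\end{lemma}

\begin{proof}
In the homothetic case $\geo\Phi$ is a Tits isometry \cite[Theorem 6.5]{CK}. In the orthogonal case, (C) shows that we need only consider pairs of points in $U$.

Subdivide the edges of length $\pi$, so that all edges have length $\pi/2$. Color the vertices of $T$ alternately black and white. Each edge of $U$ now has exactly one end which is a pole of a black vertex or lies on the equator of a white vertex. Let $\alpha\in[0,\pi/2]$ be the distance from that end. By (B), $\geo\Phi$ maps edges to edges by $\alpha\mapsto\arctan(k\tan\alpha)$, with the same constant $k$ on all edges.

A locally injective path of length $\pi$ consists either of two whole edges, or of one whole edge and two partial edges ending at the same value of $\alpha$. So $\geo\Phi$ and its inverse preserve such paths. Two points have $d_T\le\pi$ exactly when they lie on one of them.
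\end{proof}

{\em Proof of part 1.} If $\gamma$ lies in a tubular neighborhood of $Y_v$, then it is parallel to a geodesic of $Y_v$, and (B) applies. If $\gamma$ bounds no flat half-plane, then by Lemma \ref{tits} the images of its ends are joined by a geodesic $\gamma'$. The rays from $\Phi\gamma(0)$ to these two ideal points stay within $d(\Phi\gamma(0),\gamma')$ of $\gamma'$. Now apply condition 5 to the two halves of $\gamma$. \qed

\medskip
{\em Proof of part 2.} Take the flats $F_e$ to be the lifts of the decomposing tori. Each of them cuts $X$ into two convex half-spaces. Suppose $\gamma$ bounds a flat half-plane $H$. Then $I=\geo H$ is an arc of length $\pi$, so it lies in $U$. It suffices to show that $I\subset\geo Y_v$ for some $v$. This is clear if the interior of $I$ contains at most one pole.

Otherwise, consecutive poles in the interior of $I$ belong to adjacent vertices of $T$. These vertices span a finite subtree $T_I$, and $I\subset\bigcup_{u\in T_I}\geo Y_u$. For each edge $e$ of $T_I$, the set $I\cap\geo F_e$ contains a nontrivial arc. If $H$ meets $F_e$, then the two share an open sector, and so $H\subset F_e$ because $X$ is Riemannian. In every case, $H$ lies in a closed half-space bounded by $F_e$. Orient $e$ toward that side.

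Some vertex $v$ of $T_I$ has all its edges in $T_I$ oriented toward it. Let $u\ne v$ be in $T_I$, and let $e$ be the first edge from $v$ to $u$. A point of $I\cap\geo Y_u$ is an ideal point of both half-spaces of $F_e$, so it lies in $\geo F_e\subset\geo Y_v$. \qed

\section{Examples}

\subsection{Inserting collars}

Fix an admissible action on $X$, and put $Z_v=Y_v$. If $X$ is the universal cover of a graph manifold, let $Z_v$ instead be the lifts of the Seifert components, and $F_e$ the lifts of the tori. For $h>0$, form $X^h$ from the disjoint union of the $Z_v$ and the \emph{collars} $F_e\times[0,h]$. The two faces of each collar are glued to the copies of $F_e$ in the two adjacent spaces $Z_v$.

Then $X^h$ is a locally compact Hadamard space with an admissible action of $G$. The union $\hat Z_v$ of $Z_v$ and its adjacent collars is convex, and splits off the fiber factor $\R$. The geometric data can be read off from $Z_v$, so they are the same as for $X$. Collapsing the collars gives an equivariant $1$-Lipschitz map $\Pi:X^h\to X$. If $\Phi:X\to X^h$ is an equivariant quasi-isometry, then $\Pi\Phi$ is boundedly close to the identity, and $\Phi(F_e)$ is uniformly close to the collar of $e$.

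In the manifold case $X^h$ is smooth. To see this, write the metric near $F_e$ in Fermi coordinates as $dr^2+g_r$. On each side of $F_e$, the form $g_r-g_0$ annihilates the fiber direction of that side. So every $r$-derivative of $g_r$ at $r=0$ annihilates two independent vectors, and therefore vanishes. Thus a flat collar can be inserted smoothly.

\subsection{The proof of Theorem \ref{sharp}}

We take $X'=X^h$. The construction has three large parameters $P$, $N$, $h$, chosen in this order. The constants $c,C>0$, and those implicit in $\asymp$ and $O(\cdot)$, depend only on $X$ unless we say otherwise. Estimates indexed by $i$ are asserted for all sufficiently large $i$.

\medskip
{\em Step 1: A ray in a template.} Fix an orbit of edges of $T$, and let $\beta\in(0,\pi/2]$ be the angle between the two fiber directions in its flats. Given an edge $e$ of this orbit and an endpoint of $e$, there is another edge $e^*$ of the orbit at that endpoint with $d(F_e,F_{e^*})\le C$. Replacing $e^*$ by $ge^*$, with $g\in G_e$, translates the corresponding singular line in $F_e$ by $g$. Recall that $G_e$ acts on $F_e$ as a lattice.

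We can therefore choose edges $e_0,e_1,\dots$ one at a time so that each corner of the standard template is boundedly close to any prescribed point of the incoming singular line. After bounded adjustments we obtain a $K$-template $\phi:\Tm\to X$ with strips of width $1$ and with arbitrarily prescribed offsets between consecutive corners. Here $K$ depends only on $X$.

Put $\theta=(\pi-\beta)/2$. Choose unit vectors $\nu_i$ along $\partial S_i$ so that $\angle(\nu_{i-1},\nu_i)=2\theta$ in $W_i$. Set
$$r_i=hi/N\quad(i\text{ odd}),\qquad r_i=Phi/N\quad(i\text{ even}),$$
and place $o_{i+1}$ at height $r_i+r_{i+1}+\cot\theta$ above $o_i$ in the direction $\nu_i$. Let $\bar\gamma$ be a broken line starting in $W_0$ which crosses every $S_i$ at angle $\theta$ to $\nu_i$, and crosses $W_i$ from
$$a_i^-=o_i-r_i\nu_{i-1}\qquad\text{to}\qquad a_i^+=o_i+r_i\nu_i.$$
Its direction in $W_i$ bisects $\nu_{i-1}$ and $\nu_i$, so $\bar\gamma$ is a ray by (\ref{euler}). Every point of $\Tm$ is within $1$ of a wall. So Theorem \ref{shadow} and Lemma \ref{dyadic} give a ray $\gamma$ in $X$ such that $\gamma$ and $\phi\bar\gamma$ shadow each other with error $C\sqrt{1+t}$.

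Suppose, for a contradiction, that some ray $\sigma$ in $X^h$ satisfies
$$\limsup_{t\to\infty} d(\Phi\gamma(t),\sigma)/\sqrt t<1.$$

{\em Step 2: The crossing points of $\sigma$.} The distance from $\bar\gamma(t)$ to any fixed wall grows linearly, while $d(\Phi\phi\bar\gamma(t),\sigma)=o(t)$. After replacing $\sigma$ by an asymptotic ray, we may therefore assume that it crosses the collars of $e_1,e_2,\dots$ in order. Between consecutive collars it is a geodesic in $Z_{v_i}\subset X$ from $F_{e_i}$ to $F_{e_{i+1}}$. By (T3), it passes within $K$ of the images of the two boundary lines of $S_i$, in order. This gives entry and exit points
$$b_i^-=a_i^-+x_i\nu_{i-1},\qquad b_i^+=a_i^++y_i\nu_i$$
in each wall $W_i$.

Project $\Phi\gamma$ to $\sigma$, as in the proof of Lemma \ref{dyadic}. This shows that every point far out on $\sigma$ is within $2\sqrt t$ of $\Phi\gamma(t)$ for some large $t$. Applying $\Pi$ and (T4), we get
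$$d(b_i^\pm,\bar\gamma)\le C\sqrt{d(\bar\gamma(0),b_i^\pm)}.$$
On each singular line the function $d(\cdot,\bar\gamma)$ is convex, and it has slope $\sin\theta$ on both sides of its zero. Also $d(\bar\gamma(0),a_i^\pm)\le CPhi^2/N$. It follows that
\begin{equation}\label{small}
|x_i|,|y_i|\le\eta\,\frac{hi}N,\qquad\text{where }\eta=C\sqrt{PN/h}.
\end{equation}
We take $h\ge K$ so large that $\eta$ is small in terms of $\beta$. Then $w'_i=b_i^+-b_i^-$ has length $\rho'_i\asymp r_i$, and its direction is within $O(\eta)$ of the bisector.

\medskip
{\em Step 3: The deflection at a collar.} The ray $\sigma$ crosses the collar of $e_i$ in a straight segment of length at most $\rho'_i+4h\le Cr_i$. Let $u'_i$ be the component of its unit velocity parallel to $F_{e_i}$. The normal component is at least $ch/r_i$, so $|u'_i|\le1-ch^2/r_i^2$. In the product $\hat Z_{v_i}$, the ray makes a constant angle $\theta_i$ with $\nu_i$. Hence
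$$\ip{u'_i}{\nu_{i-1}}=\cos\theta_{i-1},\qquad\ip{u'_i}{\nu_i}=\cos\theta_i.$$

Apply part 3 of Lemma \ref{flat} to the flat $F_{e_i}\times\{h/2\}$, with $R=2h$, $p_1=b_i^-$, $p_2=b_i^+$ and $V=o_i-b_i^-$. Since $V\parallel\nu_{i-1}$ and $V-w'_i\parallel\nu_i$, the two values of $J$ are $\ip{u'_i}V$ and $\ip{u'_i}{V-w'_i}$. We obtain $\ip{u'_i}{w'_i}\ge\rho'_i-Ch^2/\rho'_i$. Therefore
\begin{equation}\label{deflect}
1-|u'_i|\asymp h^2/r_i^2,\qquad|w'_i-\rho'_iu'_i|\le Ch.
\end{equation}

Put $\alpha_i=\theta_i-\theta$, so that $\alpha_i=O(\eta)$. The angles which $u'_i/|u'_i|$ makes with $\nu_{i-1}$ and $\nu_i$ are close to $\theta\in(0,\pi/2)$ and add up to $2\theta$. Multiplying their cosines by $|u'_i|$ increases each angle by an amount $\asymp1-|u'_i|$. Thus
\begin{equation}\label{sum}
\alpha_{i-1}+\alpha_i\asymp h^2/r_i^2.
\end{equation}
Subtract two consecutive instances of (\ref{sum}). For $P$ large this gives
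\begin{equation}\label{drift}
\alpha_i-\alpha_{i-2}\ge cN^2/i^2\qquad\text{for odd }i.
\end{equation}
So the odd terms increase to a limit $\alpha_\infty$, and the even terms tend to $-\alpha_\infty$.

\medskip
{\em Step 4: The accumulated displacement.} The strips have width $1$ and $\theta_i$ is close to $\theta$, so $x_i=y_{i-1}+O(1)$. Take the inner product of $w'_i$ with $\nu_i-\nu_{i-1}$, which is orthogonal to $a_i^+-a_i^-$. By (\ref{deflect}),
$$(1+\cos\beta)(y_i+y_{i-1})=\rho'_i(\cos\theta_i-\cos\theta_{i-1})+O(h).$$
Put $z_i=(-1)^{i+1}y_i$. Let $\Delta_i$ be the even-indexed one of $\alpha_{i-1},\alpha_i$ minus the odd-indexed one. Then
$$z_i-z_{i-1}=k_ir_i\Delta_i+O(h),\qquad\text{with }k_i\asymp1.$$
If $\alpha_\infty\ne0$, then $|z_i|$ grows quadratically, contradicting (\ref{small}). So $\alpha_\infty=0$. By (\ref{drift}) we then have $\alpha_i\le-cN^2/i$ for odd $i$, and by (\ref{sum}) we have $\alpha_i\ge0$ for even $i$. Hence $\Delta_i\ge cN^2/i$, and
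$$z_i-z_{i-1}\ge(cN-C)h\ge h$$
for $N$ large. This again contradicts (\ref{small}). \qed

\subsection{A complete geodesic with no shadow}\label{noshadow}

We now prove part 3 of Theorem \ref{lines}. Take a square flat torus, and glue two further square tori to it along its two coordinate circles. This is the complex of \cite{CK00}, with a right angle. Its fundamental group acts admissibly on its universal cover $X$, and each $Y_v$ is the product of a $4$-valent tree with $\R$.

Fix an edge $e=uv$. Choose half-planes in $Y_u$ and $Y_v$, each a union of fibers and each meeting $F_e$ only in its boundary line. The two boundary lines are orthogonal. Let $\gamma$ come in from infinity through the first half-plane, cross a quadrant of $F_e$, and leave through the second half-plane. Choose it to make the angle $\pi/4$ with both lines and to be straight after unfolding. Then $\gamma$ is a complete geodesic. Its ends $\xi_u\in\geo Y_u$ and $\xi_v\in\geo Y_v$ do not lie in $\geo F_e$.

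Let $X'=X^1$. On $Y_u$ and on $Y_v$, the map $\Phi$ is boundedly close to the inclusion into $X^1$. A complete geodesic $\gamma'$ with $d(\Phi\gamma(t),\gamma')=o(|t|)$ would therefore join $\xi_u$ to $\xi_v$ in $X^1$. These points are on opposite sides of the flat $F_e\times\{1/2\}$, so $\gamma'$ meets that flat at some point $z$.

The two halves of $\gamma'$ issuing from $z$ lie in the convex products $\hat Z_u$ and $\hat Z_v$, where they make the angle $\pi/4$ with the fiber lines. So the unit velocity of $\gamma'$ at $z$ has components $\pm1/\sqrt2$ in two orthogonal directions of $F_e$, and has no component across the collar. Hence $\gamma'$ stays in $F_e\times\{1/2\}$ forever, which contradicts $\xi_u\notin\geo F_e$. \qed

\begin{thebibliography}{CK00}

\bibitem[BH99]{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[BR96]{BR} P. Bowers and K. Ruane, Boundaries of nonpositively curved groups of the form $G\times\Z^n$, \emph{Glasgow Math. J.} 38 (1996), 177--189.

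\bibitem[CK00]{CK00} C. Croke and B. Kleiner, Spaces with nonpositive curvature and their ideal boundaries, \emph{Topology} 39 (2000), 549--556.

\bibitem[CK02]{CK} C. Croke and B. Kleiner, The geodesic flow of a nonpositively curved graph manifold, \emph{Geom. Funct. Anal.} 12 (2002), 479--545; arXiv:math/9911170.

\bibitem[Gr10]{Gr} S. Grensing, Virtual boundaries of Hadamard spaces with admissible actions of higher rank, arXiv:1011.3146.

\bibitem[GM13]{GM} C. Guilbault and C. Mooney, All CAT(0) boundaries of Croke--Kleiner-admissible groups are equivariantly CE equivalent, arXiv:1305.5186.

\bibitem[NY20]{NY} H. T. Nguyen and W. Yang, Croke--Kleiner admissible groups: Property (QT) and quasiconvexity, arXiv:2009.02863.

\bibitem[St09]{St} D. Staley, Erratic boundary behavior of CAT(0) geodesics under $G$-equivariant maps, arXiv:0911.2442.

\end{thebibliography}
\end{document}
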